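\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\m{\mathfrak{m}}
\def\mE{\mathcal{E}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\div{\operatorname{div}}

\begin{document}
\title[The Copsey--Horowitz conjecture in spherical symmetry]
{Positive energy theorem for spherically symmetric manifolds with conformal infinity $\mS^1\times\mS^{n-2}$ and arbitrary ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Copsey and Horowitz conjectured that the least energy for the conformal infinity $\mS^1\times\mS^2$ is attained by one of the static solutions which they found numerically. We prove this for spherically symmetric manifolds with scalar curvature at least $-n(n-1)$, in every dimension $n\ge4$. The metric may depend arbitrarily on the circle and may have arbitrary other ends. We also prove a quantitative shielding theorem, rigidity when the least energy is negative, and the predicted change of the ground state at a critical length of the circle. As a corollary, we obtain York's bound for the total mean curvature of spherically symmetric fill-ins of $\mS^1\times\mS^{n-2}$ with non-negative scalar curvature. The conjecture without spherical symmetry remains open.
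\end{abstract}

\maketitle

\section{Introduction}

A positive energy theorem identifies the ground state of gravity for a given geometry at infinity. For asymptotically flat manifolds the ground state is Euclidean space, by Schoen and Yau \cite{SY} and Witten \cite{W}. For asymptotically hyperbolic manifolds with a round sphere at infinity it is hyperbolic space. This is due to Wang \cite{XW} and Chru\'sciel and Herzlich \cite{ChH} in the spin case. Through the work of Chru\'sciel and Delay \cite{CD} and Brendle and Wang \cite{BW}, the spin assumption has been removed in all dimensions, see Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ} and Tsang \cite{T}. The last paper allows arbitrary other ends, by the shielding principle of \cite{LUY,LLU}.

\

For other conformal infinities the ground state need not have constant curvature. For a flat torus, Horowitz and Myers \cite{HM} conjectured that it is the AdS soliton. Barzegar, Chru\'sciel, H\"orzinger, Maliborski and Nguyen \cite{BCHMN} verified this for multiply warped products over a half-line. Brendle and Hung \cite{BH,BH2} proved it for $3\le n\le7$ under a topological assumption.

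\

The next case is the product of a circle of length $\beta$ and a unit sphere. Copsey and Horowitz \cite{CoH} found numerically two kinds of static solutions with conformal infinity $\mS^1\times\mS^2$, see \cite{MRS} for higher dimensions. One lives on $\mS^1\times\R^{n-1}$ and exists for every $\beta$. We call it the \emph{string}. The others live on $\R^2\times\mS^{n-2}$ and are called \emph{bubbles}. They conjectured that no solution has less energy than the best of these with the same $\beta$. In their computations the best one is the string for large $\beta$ and a bubble for small $\beta$. They tested the conjecture on metrics depending only on the radius. To our knowledge it has not been proved even for those. Neither model is known in closed form, and several bubbles can have the same $\beta$.

\

In this paper we prove the conjecture for spherically symmetric manifolds, that is, warped products of an arbitrary surface and the round $\mS^{n-2}$. No symmetry along the circle is assumed. This is the class in which the Gregory--Laflamme instability of the related black strings occurs \cite{BDR}. We write $\mS^1_\ell\times\mS^{n-2}_a$ for the product of a circle of length $\ell$ and a sphere of radius $a$, and $H_0$ for the mean curvature of this hypersurface in the string. The first result says that a deep interior cannot do much better than the string.

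\begin{thm}[Quantitative shielding theorem, cf.\ \cite{LLU,T}]\label{QST}
Let $(M^n,g)$, $n\ge4$, be a spherically symmetric manifold with boundary $\mS^1_\ell\times\mS^{n-2}_a$, and let $D>0$. If
\begin{enumerate}
\item the closed $D$-neighbourhood of $\p M$ is compact,
\item $R_g\ge-n(n-1)$ on this neighbourhood, and
\item some point of $M$ has distance $D$ from $\p M$,
\end{enumerate}
then
\[
\int_{\p M}H\le\coth\Big(\frac{(n-1)D}{4}\Big)\int_{\p M}H_0 .
\]
\end{thm}

A shallow interior can do better, and the next theorem gives the sharp bound. It also covers zero cosmological constant. There the string is the flat $\mS^1\times\R^{n-1}$ and the bubbles are the Riemannian Schwarzschild metrics.

\begin{thm}\label{fillin}
Let $n\ge4$, $\kappa\in\{0,1\}$ and $\ell,a>0$. Consider all complete spherically symmetric manifolds $(M^n,g)$ with boundary $\mS^1_\ell\times\mS^{n-2}_a$ and $R_g\ge-\kappa n(n-1)$, assumed compact if $\kappa=0$. The supremum of $\int_{\p M}H$ is attained by a domain $\{r\le a\}$ in the string or in a bubble. If $M$ is not diffeomorphic to $D^2\times\mS^{n-2}$, then $\int_{\p M}H\le\int_{\p M}H_0$.
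\end{thm}

Let $\m$ denote the energy relative to the string (Definition \ref{mass}). Let $\m_0(\beta)\le0$ be the least energy among the string and the bubbles of period $\beta$. Letting the boundary go to infinity gives our main result.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\ge4$, be a complete spherically symmetric manifold with $R_g\ge-n(n-1)$. Suppose that it has an end $\mE$ with conformal infinity $\mS^1\times\mS^{n-2}$ of period $\beta$. Then
\[
\m(\mE,g)\ge\m_0(\beta).
\]
If $\m(\mE,g)<0$, then $M$ is diffeomorphic to $\R^2\times\mS^{n-2}$. If $\m(\mE,g)=\m_0(\beta)<0$, then $(M,g)$ is isometric to a bubble.
\end{thm}

The transition observed in \cite{CoH} takes place in every dimension.

\begin{thm}\label{phase}
The function $\m_0$ is concave and non-decreasing. There is $\beta_c=\beta_c(n)\in(0,\infty)$ such that $\m_0(\beta)<0$ for $\beta<\beta_c$ and $\m_0(\beta)=0$ for $\beta\ge\beta_c$.
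\end{thm}

For $\kappa=0$ the bound is explicit.

\begin{cor}[cf.\ \cite{ST,Y}]\label{York}
Let $(M^n,g)$, $n\ge4$, be compact and spherically symmetric, with $R_g\ge0$ and boundary $\mS^1_\ell\times\mS^{n-2}_a$. Then
\[
\int_{\p M}H\le|\mS^{n-2}|\max_{0\le\rho\le a}\Big(2\pi\rho^{n-2}+(n-2)\,\ell a^{n-3}\sqrt{1-(\rho/a)^{n-3}}\Big),
\]
and the bound is attained.
\end{cor}

\begin{rem}
Up to normalisation, the expression in brackets is minus the reduced action of a black hole in a cavity at inverse temperature $\ell$. York \cite{Y} and Whiting and York \cite{WY} obtained it for metrics that are also invariant along the circle. For $n=4$ the maximum passes from hot flat space to a black hole at $\ell=32\pi a/27$. No sign condition on $H$ is needed in any of our results.
\end{rem}

\begin{rem}
Our results fall short of the full conjecture of \cite{CoH} in two respects. We assume spherical symmetry. We also assume $R_g\ge-n(n-1)$, which covers maximal initial data satisfying the dominant energy condition but not general second fundamental forms.
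\end{rem}

\begin{rem}
The closest earlier result is the inequality for surfaces in \cite{BH}, which corresponds to flat fibres. Its proof compares with an explicit function of the distance to the boundary. Section \ref{shield} adapts that argument, with test functions as in \cite{Po}. For round fibres the curvature of the fibre enters nonlinearly, and in Section \ref{disc} we replace the distance by the solution of the linear equation $\Delta\varphi=2U\varphi$, where $U$ is defined in \eqref{U}. The use of the Gauss--Bonnet theorem along level sets of a solution of an elliptic equation follows Stern \cite{St}, see also \cite{AMO}. A one-dimensional variational problem replaces the explicit model, so we never have to decide in advance which static solution is the ground state.
\end{rem}

\

The paper is organised as follows. Section \ref{prelim} contains the definitions. Section \ref{variational} relates the bubbles to the variational problem. Section \ref{disc} treats compact orbit surfaces. Theorems \ref{QST} and \ref{fillin} and Corollary \ref{York} are proved in Section \ref{shield}, and Theorems \ref{main} and \ref{phase} in Section \ref{complete}. Appendix \ref{asym} contains the asymptotics of the static solutions.

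\section{Preliminaries}\label{prelim}

Throughout, $q=n-2\ge2$ and $\kappa\in\{0,1\}$. Manifolds are smooth and connected. Mean curvature is taken with respect to the outward normal.

\begin{defn}
$(M^n,g)$ is \emph{spherically symmetric} if $SO(q+1)$ acts on it by isometries and the complement of the fixed point set, called the \emph{axis}, is equivariantly isometric to
\[
(\Sigma\times\mS^q,\ h+r^2g_{\mS^q}).
\]
Here $(\Sigma,h)$ is a connected surface and $r>0$. The axis may be empty, and it is assumed not to meet $\p M$.
\end{defn}

Since $r$ is controlled by the lengths of Killing fields, locally $r\le C\operatorname{dist}(\cdot,\text{axis})$. Put $\psi=\log r$ and
\begin{equation}\label{U}
U(\psi)=\tfrac12\big(\kappa n(n-1)+q(q-1)e^{-2\psi}\big).
\end{equation}
The function $U$ is positive and convex, and $0<-U'\le2U$. Let $K$ and $\Delta$ be the Gauss curvature and the Laplacian of $h$. The condition $R_g\ge-\kappa n(n-1)$ reads
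\begin{equation}\label{scal}
q\Delta\psi\le K-\frac{q(q+1)}2|\nabla\psi|^2+U(\psi).
\end{equation}
If $\Gamma\subset\Sigma$ is a curve with unit normal $\eta$ and geodesic curvature $k$, then $\Gamma\times\mS^q$ has mean curvature $H=k+q\,\p_\eta\psi$. When $\p M=\mS^1_\ell\times\mS^q_a$, we write $\Gamma=\p\Sigma$, so that $\int_{\p M}H=|\mS^q|a^q\int_\Gamma H$.

\subsection{Static solutions}
Let $V,N,r$ be functions of $s\ge0$, and let $g=ds^2+N^2d\theta^2+r^2g_{\mS^q}$. Put
\[
v=\frac{V'}V,\qquad w=\frac{N'}N,\qquad x=\frac{r'}r,\qquad P=v+qx,\qquad\Theta=w+P .
\]
The spacetime with lapse $V$ and spatial metric $g$ is Einstein with constant $-\kappa n$ if and only if
\begin{gather}
v'+\Theta v=w'+\Theta w=\kappa n,\qquad x'+\Theta x=\kappa n+(q-1)r^{-2},\label{ode}\\
\Theta^2-v^2-w^2-qx^2=2U.\label{constraint}
\end{gather}
In that case $R_g=-\kappa n(n-1)$. The left side of \eqref{constraint} equals $2P^2+2(w-v)P-q(q+1)x^2$, and \eqref{ode} gives $P'=2U-\Theta P$. Hence
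\begin{equation}\label{Peq}
\frac{dP}{d\psi}=qP-q(q+1)x+\frac{(w-v)P}{x},\qquad 2P^2+2(w-v)P-q(q+1)x^2=2U .
\end{equation}

The \emph{string} is the solution with $r(0)=0$, $r'(0)=1$, smooth across $s=0$, and with $N$ a constant multiple of $V$. It is constructed in Appendix \ref{asym}, where we also show that $x\ge v\ge0$ and that $r$ increases to infinity. We regard its $P$ as a function $P_0$ of $\psi\in\R$. Since $w=v$, we have $H_0=P_0(\log a)$, and \eqref{Peq} becomes
\begin{equation}\label{string}
qP_0-P_0'=q(q+1)x,\qquad P_0^2=\frac{q(q+1)}2x^2+U .
\end{equation}
For $\kappa=0$ we have $P_0=q/r$. For $\kappa=1$ we have $P_0\ge n-1$.

The \emph{bubble of radius $\rho>0$} is the solution with $r(0)=\rho$, $V(0)=1$, $N(0)=0$, $N'(0)=1$, for which $V$ and $g$ are smooth on $\R^2\times\mS^q$. Here $\theta\in\R/2\pi\mathbb Z$. By \eqref{ode},
\begin{equation}\label{wronskian}
(w-v)NVr^q=\rho^q .
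\end{equation}

\begin{defn}\label{mass}
Let $\kappa=1$. An end $\mE$ has \emph{conformal infinity $\mS^1\times\mS^{n-2}$ of period $\beta\in(0,\infty)$} if on $\mE$ the function $r$ is proper and has no critical points, its large level sets $\Gamma_a\subset\Sigma$ are circles, and
\[
|\Gamma_a|/a\to\beta,\qquad|\nabla\psi|=1+O(r^{-1}),\qquad\Delta\psi=1+O(r^{-1}).
\]
Its \emph{energy} is
\[
\m(\mE,g)=\liminf_{a\to\infty}\ a^{n-1}\int_{\Gamma_a}\big(P_0(\log a)-H\big).
\]
\end{defn}

When the limit exists, $|\mS^q|\,\m/8\pi$ is the Hawking--Horowitz energy \cite{HH} relative to the string, which is the energy used in \cite{CoH}.

\section{A variational problem for the bubbles}\label{variational}

Let
\[
L(b)=2-2qb+q(q+1)b^2 .
\]
Since $q\ge2$, there is $c>0$ with $L(b)-2|b|\ge c(1+b^2)$. For $\gamma\in H^1([0,\tau])$, let $z_\gamma$ solve
\begin{equation}\label{z}
\dot z+L(\dot\gamma)z=2U(\gamma),\qquad z(0)=0,
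\end{equation}
where the dot is $d/dt$. Explicitly,
\begin{equation}\label{zint}
z_\gamma(\tau)=\int_0^\tau2U(\gamma(t))\exp\Big(-\int_t^\tau L(\dot\gamma)\Big)dt .
\end{equation}
As $L(b)\ge2|b|$ and $|U'|\le2U$, the integrand is at most $2U(\gamma(\tau))$. Define
\[
Z(\tau,\psi)=\sup\{z_\gamma(\tau):\gamma(\tau)=\psi\}.
\]

\begin{lem}\label{value}
\begin{enumerate}
\item $(1-e^{-2\tau})U(\psi)\le Z(\tau,\psi)\le\min\{2\tau U(\psi),P_0(\psi)^2\}$.
\item $Z$ is locally Lipschitz. It is the locally uniform limit of smooth positive functions $Z^\eps$ on $[0,\infty)\times\R$ satisfying
\begin{equation}\label{HJ}
Z^\eps_t+bZ^\eps_\psi+L(b)Z^\eps\ge2U\qquad\text{for all }b\in\R,
\end{equation}
where $t$ denotes the first variable.
\item The supremum is attained. Every maximiser satisfies
\begin{equation}\label{EL}
L'(\dot\gamma(t))\int_0^tU(\gamma)\lambda=-\int_0^tU'(\gamma)\lambda,\qquad\lambda(t):=\exp\int_0^tL(\dot\gamma).
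\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The constant path gives the lower bound, and \eqref{zint} gives $Z\le2\tau U$. By \eqref{string}, the minimum over $b$ of $2bP_0P_0'+L(b)P_0^2$ is $2U$. So $P_0(\gamma)^2$ is a supersolution of \eqref{z} for every $\gamma$.

(2) Translating paths gives $Z(\tau,\psi+y)\le e^{2|y|}Z(\tau,\psi)$. Adding or deleting an initial piece in \eqref{zint} gives $0\le Z(\tau+\delta,\psi)-Z(\tau,\psi)\le2\delta U(\psi)$. Appending a short segment of slope $b$ shows that $Z$ satisfies \eqref{HJ} wherever it is differentiable. Let $Z^\eps(t,\psi)$ be the average of $Z(t+t',\psi+y)$ against a mollifier which is supported in $t'>0$ and even in $y$. The left side of \eqref{HJ} has constant coefficients and $U$ is convex, so \eqref{HJ} holds.

(3) We may restrict to paths with $z_\gamma(t)\ge(1-e^{-2t})U(\gamma(t))$ for all $t$. Indeed, let $t_1$ be the supremum of the times where this fails, and make $\gamma$ constant on $[0,t_1]$. This does not decrease $z_\gamma$ on $[t_1,\tau]$. For such paths \eqref{z} gives
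\begin{equation}\label{Lbound}
L(\dot\gamma)\le\frac d{dt}\log\frac{e^{2t}-1}{z_\gamma},
\end{equation}
and therefore
\[
\int_0^\tau L(\dot\gamma)\le2\tau+\log\frac{U(\gamma(0))}{U(\gamma(\tau))}\le2\tau+2\int_0^\tau|\dot\gamma| .
\]
So a maximising sequence is bounded in $H^1$. Since $L$ is convex, \eqref{zint} is weakly upper semicontinuous, and a maximiser exists.

For a variation $\xi$ with $\xi(\tau)=0$, the variation of $z_\gamma(\tau)$ is
\[
\lambda(\tau)^{-1}\int_0^\tau\lambda\big(2U'(\gamma)\xi-z_\gamma L'(\dot\gamma)\dot\xi\big).
\]
Integrating by parts and using $\lambda z_\gamma=\int_0^t2U\lambda$ gives \eqref{EL}.
\end{proof}

\begin{lem}\label{bubble}
For each $\rho>0$, equation \eqref{EL} has a unique solution on $[0,\infty)$ with $\gamma(0)=\log\rho$. It is smooth and depends continuously on $\rho$. With $z=z_\gamma$, the formulas
\begin{equation}\label{dict}
ds=\frac{dt}{\sqrt z},\qquad r=e^\gamma,\qquad Vr^q=\rho^qe^t,\qquad N=\frac{\lambda\sqrt z\,e^{-t}}{U(\log\rho)}
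\end{equation}
define the unique bubble of radius $\rho$. It is complete, and $P=\sqrt z$.
\end{lem}

\begin{proof}
$L'$ is affine, so \eqref{EL} expresses $\dot\gamma$ through a weighted average of $-U'/U\in(0,2]$. In particular $\frac1{q+1}<\dot\gamma\le\frac1q$. On a short interval $[0,\delta]$, this average depends on $\dot\gamma\in C^0$ with Lipschitz constant $O(\delta)$. The contraction principle gives local existence, uniqueness and continuous dependence, and smoothness follows by bootstrapping. For $t>0$ the equation is a regular ODE system, and the bound on $\dot\gamma$ gives global existence. Since $z\le P_0(\gamma)^2$ is bounded, $s\to\infty$.

By \eqref{dict}, $P=dt/ds=\sqrt z$ and $\dot\gamma=x/P$. Equation \eqref{z}, the identity $\frac d{dt}(\lambda z)=2U\lambda$ and the derivative of \eqref{EL} become
\begin{gather*}
2P'=2U-2P^2+2qxP-q(q+1)x^2,\\
P'+\Theta P=2U,\qquad(x-v)'+\Theta(x-v)=(q-1)r^{-2}.
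\end{gather*}
The first two give \eqref{constraint}. The last two give the equations for $v$ and $x$ in \eqref{ode}. Differentiating \eqref{constraint} gives the equation for $w$. As $\dot z(0)=2U(\log\rho)>0$, the functions $t$ and $\sqrt z$ are smooth in $s$, even and odd respectively, and $N'(0)=1$. Conversely, every bubble has $(PNVr^q)'=2UNVr^q$, so $P>0$ for $s>0$. Reading the computation backwards then produces a solution of \eqref{EL}.
\end{proof}

Define
\begin{equation}\label{Lambda}
\Lambda(\ell,a)=\max\Big\{\ell P_0(\log a),\ \sup_{\tau\ge0}\Big(2\pi e^{-\tau}+\ell\sqrt{Z(\tau,\log a)}\Big)\Big\}.
\end{equation}
The next lemma shows that the best $\tau$ is one for which the circle closes up without a cone.

\begin{lem}\label{attained}
If $\Lambda(\ell,a)>\ell P_0(\log a)$, then there is a bubble whose curve $\Gamma=\{r=a\}$ has length $\ell$ and satisfies $\int_\Gamma H=\Lambda(\ell,a)$.
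\end{lem}

\begin{proof}
By Lemma \ref{value}(1), the supremum in \eqref{Lambda} is attained at some $\tau\in(0,\infty)$. Let $\gamma$ be a maximiser for $Z(\tau,\log a)$, and let $\rho=e^{\gamma(0)}$. Add a constant initial piece of length $\delta>0$ to $\gamma$, or delete an initial piece of length $-\delta>0$. This changes \eqref{zint} by $2U(\log\rho)\delta/\lambda(\tau)+o(\delta)$. Maximality gives
\[
2\pi e^{-\tau}=\frac{\ell\,U(\log\rho)}{\lambda(\tau)\sqrt{z_\gamma(\tau)}} .
\]
By \eqref{dict} this says $2\pi N=\ell$ at $r=a$. By \eqref{wronskian}, $H=w+qx=P+e^{-\tau}/N$ there. Hence $\int_\Gamma H=\ell P+2\pi e^{-\tau}=\Lambda(\ell,a)$.
\end{proof}

\section{Total mean curvature for compact orbit surfaces}\label{disc}

Let $\Sigma$ be compact and satisfy \eqref{scal}. Suppose that its boundary is one curve $\Gamma$ of length $\ell$, on which $r=a$. Solve
\begin{equation}\label{phi}
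\Delta\varphi=2U(\psi)\varphi\quad\text{in }\Sigma,\qquad\varphi=1\quad\text{on }\Gamma .
\end{equation}
Then $0<\varphi\le1$, the function $\varphi$ has no interior local maximum, and $\p_\eta\varphi>0$ on $\Gamma$. Put
\[
\min\varphi=e^{-\tau},\qquad t=\tau+\log\varphi\in[0,\tau],\qquad p=|\nabla\varphi| .
\]
Since $\Delta\varphi>0$, near each critical point some first derivative of $\varphi$ vanishes transversally along a curve. So the critical set has measure zero and $\log p\in L^1(\Sigma)$. Off the critical set put
\[
\nu=\frac{\nabla\varphi}p,\qquad b=\frac{\p_\nu\psi}{|\nabla t|},\qquad W=\varphi\sqrt{Z^\eps(t,\psi)},\qquad G=\log\frac pW ,
\]
and
\begin{equation}\label{D}
\begin{split}
\mathcal D={}&\frac{q(q+1)}2\big(|\nabla\psi|^2-(\p_\nu\psi)^2\big)+U\big(e^{2G}-1-2G\big)\\
&+\frac{e^{2G}}2\big(Z^\eps_t+bZ^\eps_\psi+L(b)Z^\eps-2U\big).
\end{split}
\end{equation}
Each of the three terms is non-negative, the last one by \eqref{HJ}.

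\begin{prop}\label{key}
$\displaystyle\int_\Gamma H+\int_\Sigma\varphi\,\mathcal D\le2\pi\chi(\Sigma)e^{-\tau}+\ell\sqrt{Z^\eps(\tau,\log a)}$.
\end{prop}

\begin{proof}
Let $c\in(e^{-\tau},1)$ be a regular value of $\varphi$. Every component of $\{\varphi\ge c\}$ meets $\Gamma$, since there is no interior local maximum. So this set is connected. It has at least two boundary curves, hence non-positive Euler characteristic. By the Gauss--Bonnet theorem,
\[
\int_{\{\varphi\ge c\}}K+\int_\Gamma k\le\int_{\{\varphi=c\}}\div\nu .
\]
For $0<c<e^{-\tau}$ the left side equals $2\pi\chi(\Sigma)$. Integrating over $c\in(0,1)$ with the coarea formula gives
\begin{equation}\label{GB}
\int_\Sigma\varphi K+\int_\Gamma k\le2\pi\chi(\Sigma)e^{-\tau}+\int_\Sigma p\div\nu .
\end{equation}

Next, $p\div\nu=\Delta\varphi-\p_\nu p$, and so
\[
p\div\nu=\div\big((1-G)\nabla\varphi\big)+G\Delta\varphi-p\,\p_\nu\log W .
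\]
The vector field $(1-G)\nabla\varphi$ is in $W^{1,1}$. To see this, replace $p$ by $\sqrt{p^2+\delta}$ in $G$ and let $\delta\to0$, using $\log p\in L^1$. Its flux density on $\Gamma$ is $We^G(1-G)\le W$. With \eqref{phi} we obtain
\begin{equation}\label{flux}
\int_\Sigma p\div\nu\le\ell\sqrt{Z^\eps(\tau,\log a)}+\int_\Sigma\big(2GU\varphi-p\,\p_\nu\log W\big).
\end{equation}

Finally, multiply \eqref{scal} by $\varphi$ and integrate by parts:
\begin{equation}\label{parts}
q\int_\Gamma\p_\eta\psi\le\int_\Sigma\Big(\varphi K+qp\,\p_\nu\psi-\frac{q(q+1)}2\varphi|\nabla\psi|^2+U\varphi\Big).
\end{equation}
We have $p=\varphi|\nabla t|$, $\p_\nu\psi=b|\nabla t|$ and $|\nabla t|^2=e^{2G}Z^\eps$. Therefore
\[
p\,\p_\nu\log W-qp\,\p_\nu\psi+\frac{q(q+1)}2\varphi(\p_\nu\psi)^2=\frac{\varphi\,e^{2G}}2\big(Z^\eps_t+bZ^\eps_\psi+L(b)Z^\eps\big).
\]
Adding \eqref{GB}, \eqref{flux} and \eqref{parts}, the remaining integrands over $\Sigma$ sum to $-\varphi\mathcal D$.
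\end{proof}

Letting $\eps\to0$ and using $Z\le P_0^2$ gives the following.

\begin{cor}\label{compact}
If $\Sigma$ is a disc, then $\int_\Gamma H\le\Lambda(\ell,a)$. Otherwise $\int_\Gamma H\le\ell P_0(\log a)$.
\end{cor}

\section{Shielding in the interior}\label{shield}

Now $\Sigma$ may be non-compact, because of an axis or of other ends. We use the conformal metric $\bar h=P_0(\psi)^2h$, and bars refer to it. Let $d$ be the $\bar h$-distance to $\Gamma=\p\Sigma$. Since $P_0\ge\sqrt U\ge1/r$, the axis is at infinite $\bar h$-distance.

\begin{prop}\label{depth}
Suppose that $\{d\le T\}$ is compact, that $d$ takes the value $T>0$, and that \eqref{scal} holds on $\{d\le T\}$. Then $\int_\Gamma H\le\coth(T/4)\,\ell P_0(\log a)$.
\end{prop}

\begin{proof}
We use the Fiala--Hartman inequality (\cite{Ha}, \cite[Chapter 4]{SST}, see also \cite[Section 2]{BH}). It states that the $\bar h$-length $l(\sigma)$ of $\{d=\sigma\}$ satisfies
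\[
l'(\sigma)\le2\pi\chi(\{d\le\sigma\})-\int_{\{d\le\sigma\}}\bar K-\int_\Gamma\bar k
\]
as measures on $(0,T)$. For almost every $\sigma$ the set $\{d\le\sigma\}$ is a connected surface with at least two boundary curves, so its Euler characteristic is non-positive. Let
\[
f(\sigma)=\frac{\sinh^4((T-\sigma)/4)}{\sinh^4(T/4)} .
\]
Multiply by $-f'\ge0$ and integrate. With integrals taken in $\bar h$ over $\{d\le T\}$, and $f=f(d)$, we get
\begin{equation}\label{FH}
\int_\Gamma\bar k+\int f\bar K\le\coth(T/4)\,\ell P_0(\log a)-\int f'' .
\end{equation}

Put $\zeta=q\psi-\log P_0(\psi)$. Let $\vartheta=q(q+1)x^2/(2P_0^2)$, where $x$ is taken from the string as a function of $\psi$. As $P_0\ge qx$, we have $0<\vartheta\le\frac{q+1}{2q}\le\frac34$. By \eqref{string},
\[
U=(1-\vartheta)P_0^2,\qquad|\nabla\zeta|^2=2q(q+1)\vartheta|\nabla\psi|^2 .
\]
So \eqref{scal} becomes
\[
\bar\Delta\zeta\le\bar K-\frac{|\bar\nabla\zeta|^2}{4\vartheta}+1-\vartheta .
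\]
Moreover $\int_\Gamma H$, computed in $h$, equals $\int_\Gamma(\bar k+\p_{\bar\eta}\zeta)$, computed in $\bar h$. Multiply the last inequality by $f$, integrate by parts, complete the square and add \eqref{FH}. This gives
\[
\int_\Gamma H\le\coth(T/4)\,\ell P_0(\log a)+\int\Big(-f''+\vartheta\frac{f'^2}f+(1-\vartheta)f\Big).
\]
The integrand equals $(\vartheta-\frac34)f/\sinh^2((T-d)/4)$, which is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QST}]
Here $P_0\ge n-1$, so $\{d\le(n-1)D\}$ lies in the closed $D$-neighbourhood of $\p M$. It stays away from the axis, so it is compact. By (3), $d$ takes the value $(n-1)D$. Apply Proposition \ref{depth} with $T=(n-1)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fillin}]
If $\Sigma$ is compact, apply Corollary \ref{compact}. Otherwise $(\Sigma,\bar h)$ is complete and non-compact. Here we use $P_0\ge n-1$ if $\kappa=1$, and the compactness of $M$ if $\kappa=0$. Letting $T\to\infty$ in Proposition \ref{depth} gives $\int_\Gamma H\le\ell P_0(\log a)$. Thus in all cases
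\begin{equation}\label{bound}
\int_\Gamma H\le\Lambda(\ell,a),
\end{equation}
and $\int_\Gamma H\le\ell P_0(\log a)$ unless $\Sigma$ is a compact disc. The value $\Lambda(\ell,a)$ is attained by the string or, by Lemma \ref{attained}, by a bubble.
\end{proof}

\begin{proof}[Proof of Corollary \ref{York}]
For $\kappa=0$ we have $U'=-2U$, and \eqref{EL} gives $\dot\gamma=1/q$. Then $e^{-\tau}=(\rho/a)^q$, and \eqref{z} gives $Z=q^2a^{-2}(1-(\rho/a)^{q-1})$. Insert this in \eqref{Lambda} and \eqref{bound}. The value $\rho=0$ corresponds to the string.
\end{proof}

\section{The ground state and rigidity}\label{complete}

In this section $\kappa=1$. The following lemma is proved in Appendix \ref{asym}.

\begin{lem}\label{limits}
There is $C=C(n)$ such that every point of the bubble of radius $\rho$ satisfies
\begin{equation}\label{uniform}
\frac Nr\le\frac C{1+\rho},\qquad\frac{\rho^qr}V\le C\rho^q(1+\rho).
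\end{equation}
As $r\to\infty$, the limits
\[
\beta(\rho)=\lim\frac{2\pi N}r>0,\qquad\mathcal A(\rho)=\lim\frac{\rho^qr}V>0,\qquad\mathcal M(\rho)=\lim r^n(P_0-P)\ge0
\]
exist, locally uniformly in $\rho\in(0,\infty)$. In particular they are continuous in $\rho$.
\end{lem}

By \eqref{wronskian}, in a bubble
\begin{equation}\label{bubblemass}
a^{n-1}\int_{\Gamma_a}(P_0-H)=\frac{2\pi N}{a}\,a^n(P_0-P)-2\pi\frac{\rho^qa}V .
\end{equation}
So the bubble has period $\beta(\rho)$ and energy $\beta(\rho)\mathcal M(\rho)-2\pi\mathcal A(\rho)$. The string has every period and energy zero. By \eqref{uniform}, the radii of the bubbles of a given period are bounded above, and $\mathcal A(\rho)\to0$ as $\rho\to0$. Hence the least energy $\m_0(\beta)$ is attained.

\begin{prop}\label{limit}
If $a_j\to\infty$ and $\ell_j/a_j\to\beta>0$, then
\[
\liminf_{j\to\infty}a_j^{n-1}\big(\ell_jP_0(\log a_j)-\Lambda(\ell_j,a_j)\big)\ge\m_0(\beta).
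\]
\end{prop}

\begin{proof}
Pass to a subsequence realising the lower limit. As $\m_0\le0$, we may assume that all terms are negative. By Lemma \ref{attained}, the $j$-th term equals \eqref{bubblemass} for a bubble of radius $\rho_j$ with $2\pi N=\ell_j$ at $r=a_j$. By \eqref{uniform} the $\rho_j$ are bounded, so we may assume $\rho_j\to\rho\ge0$. If $\rho=0$, the lower limit is non-negative, by \eqref{uniform} and $P\le P_0$. If $\rho>0$, Lemma \ref{limits} shows that $\beta(\rho)=\beta$ and that the limit is the energy of the bubble of radius $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
Fix $\rho$. The path of this bubble is a competitor for $Z$. So $\Lambda(\beta a,a)\ge2\pi\rho^q/(Va^q)+\beta aP$, with $V$ and $P$ evaluated at $r=a$. Proposition \ref{limit} then gives $\m_0(\beta)\le\beta\mathcal M(\rho)-2\pi\mathcal A(\rho)$ for all $\beta$ and $\rho$. Together with the definition of $\m_0$,
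\[
\m_0(\beta)=\min\Big\{0,\ \inf_{\rho>0}\big(\beta\mathcal M(\rho)-2\pi\mathcal A(\rho)\big)\Big\}.
\]
This function is concave and non-decreasing, and it is negative for small $\beta$. By \eqref{uniform} no bubble has period above $2\pi C$, so it vanishes for large $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $a_j\to\infty$ realising the lower limit in Definition \ref{mass}, and let $\ell_j=|\Gamma_{a_j}|$. Let $\Sigma_j$ be obtained from $\Sigma$ by deleting the part of the end outside $\Gamma_{a_j}$. Inequality \eqref{bound} and Proposition \ref{limit} give $\m\ge\m_0(\beta)$. If $\m<0$, the proof of Theorem \ref{fillin} shows that $\Sigma_j$ is a compact disc for large $j$. Then there is no axis, $\Sigma$ is a plane, and $M\cong\R^2\times\mS^q$.

\

Now suppose $\m=\m_0(\beta)<0$. Let $\varphi_j$ solve $\Delta\varphi_j=2U\varphi_j$ on $\Sigma_j$ with boundary value $a_j^{n-1}$. Apply Proposition \ref{key} to $\varphi_j/a_j^{n-1}$, with $\eps_j\to0$ sufficiently fast. By Proposition \ref{limit},
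\begin{equation}\label{deficit}
\int_{\Sigma_j}\varphi_j\mathcal D_j\le a_j^{n-1}\Big(\Lambda(\ell_j,a_j)-\int_{\Gamma_{a_j}}H\Big)+o(1)\longrightarrow0 .
\end{equation}

By Definition \ref{mass},
\[
(\Delta-2U)r^{n-1}=O(r^{n-2}),\qquad(\Delta-2U)r^{n-2}=-\big(2(n-1)+o(1)\big)r^{n-2}.
\]
So for large $A$ and then large $B$, the maximum principle gives $\varphi_j\le r^{n-1}+Ar^{n-2}+B$ on $\Sigma_j$, and $\varphi_j\ge r^{n-1}-Ar^{n-2}$ on the part $\{r\ge A\}$ of the end. A subsequence therefore converges smoothly on compact sets to a positive proper solution $\varphi$, and $\min\varphi_j\to\min\varphi$. Put $t=\log(\varphi/\min\varphi)$.

By \eqref{deficit} and Fatou's lemma, the first two terms of \eqref{D} give
\[
d\psi\wedge dt=0,\qquad|\nabla t|^2=Z(t,\psi).
\]
In particular $t$ has no critical points in $\{t>0\}$. Since $t$ is proper and $\Sigma$ has one end, its positive level sets are circles. Thus $\psi=\gamma(t)$ and $|\nabla t|^2=z(t):=Z(t,\gamma(t))$.

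On compact subsets of $\{t>0\}$, the functions $Z_j=Z^{\eps_j}(t_j,\psi)$ converge uniformly to $z$, and $e^{2G_j}\to1$. The third term of \eqref{D} shows that
\[
\frac{\langle\nabla Z_j,\nabla t_j\rangle}{|\nabla t_j|^2}+L(b_j)Z_j-2U\to0\quad\text{in }L^1_{loc}(\{t>0\}).
\]
Hence $\dot z+L(\dot\gamma)z=2U(\gamma)$. By Lemma \ref{value}(1) and \eqref{Lbound}, $\dot\gamma$ is square integrable near $t=0$, and $z=z_\gamma$. So $\gamma$ is a maximiser on every interval $[0,\tau]$. By Lemmas \ref{value}(3) and \ref{bubble}, it is the path of a bubble.

With $ds=dt/\sqrt z$ we have $|\nabla s|=1$. Comparing $\Delta\varphi=2U\varphi$ with $P'+\Theta P=2U$ gives $\Delta s=w$. Therefore $h=ds^2+c^2N^2d\theta^2$ on $\{t>0\}$ for a constant $c$. The set $\{t=0\}$ has empty interior and the level circles shrink as $s\to0$, so this set is a single point. Smoothness of $h$ there gives $c=1$.
\end{proof}

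\appendix
\section{Asymptotics of the static solutions}\label{asym}

\subsection{The string}
Put $w=v$, $E=rP$ and $y=rx=r'$. Then \eqref{Peq} reads
\[
r\frac{dE}{dr}=(q+1)(E-qy),\qquad q(q+1)y^2=2E^2-q(q-1)-\kappa n(n-1)r^2 .
\]
The right side of the first equation is analytic in $(E,r^2)$ near $(q,0)$. It vanishes at that point, and its $E$-derivative there is $1-q<0$. By the Briot--Bouquet theorem there is a unique solution which is analytic in $r^2$ and has $E(0)=q$. Then $v=(E-qy)/r$ is odd in $r$, and differentiating the second equation recovers \eqref{ode}. This gives the string near $s=0$. For $\kappa=0$ it is $r=s$, $V=1$.

\subsection{Uniform estimates}
Let $\kappa=1$, and consider the string or a bubble. Multiplying \eqref{ode} by $NVr^q$ and integrating shows that $v,w,x>0$ for $s>0$. For the string it also shows that $x\ge v$. By \eqref{ode} and \eqref{constraint},
\[
\Theta'=n-(v^2+w^2+qx^2)\le n-\frac{\Theta^2}n,\qquad\frac{n-1}n\Theta^2\ge2U>n(n-1).
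\]
Hence
\begin{equation}\label{Theta}
n<\Theta\le n\coth s .
\end{equation}
In particular the string exists for all $s$. It has $x\ge\Theta/n>1$, so $r\to\infty$, and \eqref{string} gives $P_0\ge n-1$.

Now $(v-1)'=-\Theta(v-1)-(\Theta-n)$, and $w$ satisfies the same equation. Since $qx=\Theta-v-w$, we conclude from \eqref{Theta} that
\begin{equation}\label{decay}
|v-1|+|w-1|+|x-1|\le C(n)e^{-2s}\qquad\text{for }s\ge1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{limits}]
Consider first $s\le1$. By \eqref{ode} and \eqref{Theta}, $v\le1$, so $1\le V\le e$. By \eqref{wronskian}, $(N/V)'=\rho^q/(V^2r^q)\le1$, so $N\le es$. By \eqref{constraint}, $q(q-1)x^2\le2U\le\Theta^2$. The first of these inequalities gives $r'^2\le1+Cr^2$. The second gives $r\ge c\tanh s$. Thus
\[
\max\{\rho,cs\}\le r\le C(1+\rho),
\]
and \eqref{uniform} holds for $s\le1$. By \eqref{decay} it holds for all $s$. Also by \eqref{decay}, the limits $\beta(\rho)$ and $\mathcal A(\rho)$ exist, are positive, and are locally uniform in $\rho$.

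For $\mathcal M$, put $u=w-v$. By \eqref{wronskian}, $u=O(r^{-n})$, locally uniformly in $\rho$. Eliminating $x$ from \eqref{Peq} gives
\[
\frac{dP}{d\psi}=F(P,u,r^{-2}),
\]
with $F$ smooth near $(q+1,0,0)$. At this point $x=1$, $\p x/\p P=2/q$ and $\p x/\p u=1/q$. Hence $F_P=-n$ and $F_u=0$ there. The string solves the same equation with $u=0$. By \eqref{decay}, both solutions stay within $O(r^{-2})$ of this point. Therefore
\[
\frac d{d\psi}(P_0-P)=\big(-n+O(r^{-2})\big)(P_0-P)+O(r^{-n-2}),
\]
and $r^n(P_0-P)$ converges, locally uniformly in $\rho$. The limit is non-negative by Lemma \ref{value}(1).
\end{proof}

\end{document}
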